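\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\kum}{\mathrm{Kum}_2}
\DeclareMathOperator{\bir}{Bir}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Dynamical degrees on hyperk\"ahler fourfolds]{On the dynamical degrees of birational transformations of hyperk\"ahler fourfolds of Picard rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every birational automorphism of infinite order of a projective hyperk\"ahler fourfold of known deformation type and Picard rank two is cohomologically hyperbolic, with a uniform gap between its first two dynamical degrees. No assumption is made on the Picard lattice or on the position of the flopped planes. It follows that the periodic points are Zariski dense. We also show that such a map is birationally conjugate to an automorphism of a projective variety only if it is already biregular.
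\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, with an ample class $H$, and let $f\in\bir(X)$. If $\pi,\pi'$ are the two projections from a resolution of the graph of $f$, one sets
\[
\deg_p(f)=(\pi^*H)^{n-p}\cdot(\pi'^*H)^p,\qquad \lambda_p(f)=\lim_{m\to\infty}\deg_p(f^m)^{1/m}.
\]
The \emph{dynamical degrees} $\lambda_p(f)$ are invariant under birational conjugation \cite{DS} and form a log-concave sequence. Following Guedj \cite{Guedj}, $f$ is called \emph{cohomologically hyperbolic} if one of them is strictly larger than all the others. This is the standing hypothesis in much of the ergodic theory of rational maps, and by a theorem of Xie \cite{Xie} it implies that the periodic points are Zariski dense.

Suppose that $X$ is an irreducible holomorphic symplectic (ihs) manifold. For a biregular automorphism, Oguiso \cite{Oguiso09} proved that $\lambda_p=\lambda_{n-p}=\lambda_1^p$ for $p\leq n/2$, so the map is cohomologically hyperbolic as soon as $\lambda_1>1$. It is natural to ask whether birational automorphisms with $\lambda_1>1$ are cohomologically hyperbolic as well. Lo Bianco \cite{LoBianco} showed that they preserve no fibration, but by the example of Bedford, Cantat and Kim \cite{BCK} this property alone is not enough. The difficulty is that pullback is functorial on $H^2(X)$ but not on $H^4(X)$. The iterates of $f$ may involve an infinite sequence of flops, as in the fourfolds of Picard rank two studied by Hassett and Tschinkel \cite{HT10}. The degree $\deg_2(f^m)$ then depends on how all the flopped planes meet one another. For such maps on fourfolds we know of no published lower bound on $\lambda_2$ other than the inequality $\lambda_2\geq\lambda_1$ given by log-concavity.

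We answer the question for all projective fourfolds of Picard rank two in the two known deformation classes, $K3^{[2]}$ and $\kum$ (generalized Kummer fourfolds). Denote by $\Delta$ the absolute value of the discriminant of $\ns(X)$. For $f\in\bir(X)$, let $k(f)$ be the number of walls of the movable cone which separate the ample cone from its image under $f^*$. Thus $k(f)=0$ exactly when $f$ is biregular.

\begin{theorem}\label{thm: main}
Let $X$ be a projective ihs fourfold of type $K3^{[2]}$ or $\kum$ with Picard rank two, and let $f\in\bir(X)$ have infinite order. Then $f$ is cohomologically hyperbolic:
\[
\lambda_2(f)>\lambda_1(f)=\lambda_3(f)>1.
\]
More precisely:
\begin{enumerate}
\item[($i$)] there is an absolute constant $\varepsilon>0$ such that $\lambda_2(f)\geq\lambda_1(f)^{1+\varepsilon}$;
\item[($ii$)] if $k=k(f)>0$, then $\lambda_2(f)<\lambda_1(f)^2$ and
\[
\left(\frac{\lambda_2(f)}{\lambda_1(f)^2}\right)^{1/k}=
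\begin{cases}
7/32+O(1/\Delta)&\text{in type }K3^{[2]},\\
5/32+O(1/\Delta)&\text{in type }\kum,
\end{cases}
\]
with absolute implied constants.
\end{enumerate}
\end{theorem}

The first part has no exceptional lattices. In particular it covers the fourfolds of \cite{HT10}, where consecutive walls are as close as they can be.

In Section \ref{sec: walls} we describe the walls crossed by the iterates of $f$ and bound from below the distance between two of them. Section \ref{sec: surfaces} follows a general complete intersection surface through the corresponding Mukai flops. At each flop the strict transform meets the exceptional divisor in a curve, and cohomology gives only one linear relation between the two degrees of this curve. The main point of the paper is that the missing relation can be replaced by an inequality (Proposition \ref{prop: triangle}). All these curves lie over finitely many points of the original surface, so they span a negative definite lattice. This inequality is strong enough to force growth at every single wall, and in Section \ref{sec: degree} we deduce Theorem \ref{thm: main}. The elementary estimates which we use are collected in Appendix \ref{sec: app}.

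Finally, Section \ref{sec: appl} contains the applications and an explicit example. Besides the density of periodic points, we determine which of these maps can be regularized on some projective birational model (Corollary \ref{cor: reg}); see \cite{Kuz} for an account of the regularization problem. We do not settle the question of cohomological hyperbolicity in arbitrary Picard rank (see Remark \ref{rem: higher}) or in higher dimension.

\section{Birational automorphisms in Picard rank two}\label{sec: walls}

From now on $X$ and $f$ are as in Theorem \ref{thm: main}. We write $(-,-)$ for the Beauville--Bogomolov--Fujiki form and use it to regard curve classes as elements of $H^2(X,\IZ)^\vee\subset H^2(X,\IQ)$. Birational ihs manifolds are deformation equivalent, and a birational map between them is an isomorphism in codimension one which induces an isometry on $H^2$ (see \cite{Huy}). We use these isometries to identify the second cohomology groups of all ihs birational models of $X$.

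We have $H^2(X,\IZ)=\Lambda\oplus\IZ\delta$ with $\Lambda$ even unimodular, and the Fujiki relation reads
\begin{equation}\label{eq: fujiki}
\xi_1\xi_2\xi_3\xi_4=c\,\big((\xi_1,\xi_2)(\xi_3,\xi_4)+(\xi_1,\xi_3)(\xi_2,\xi_4)+(\xi_1,\xi_4)(\xi_2,\xi_3)\big).
\end{equation}
The following table gives $b=b_2(X)$, $(\delta,\delta)$ and $c$, and defines two further constants $\nu$ and $\kappa$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\text{type}&b&(\delta,\delta)&c&\nu&\kappa=\frac{3(b+2)}{4(b+1)}\\ \hline
K3^{[2]}&23&-2&1&5/2&25/32\\
\kum&7&-6&3&3/2&27/32
\end{array}
\]
We need the following known results.

\begin{prop}\label{prop: known}
Let $Y$ be a projective ihs fourfold of type $K3^{[2]}$ or $\kum$.
\begin{enumerate}
\item[($i$)] \cite{HT09, WW, BCHM} The nef cones of the ihs birational models of $Y$ form a locally finite chamber decomposition of the interior of the movable cone. A wall between two chambers defines a small contraction whose exceptional locus is a disjoint union of planes. The two models are related by the Mukai flop of these planes.
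\item[($ii$)] \cite{HT09, HT13} The class $\ell$ of a line in a plane $\IP^2\subset Y$ satisfies $(\ell,\ell)=-\nu$.
\item[($iii$)] \cite{HT13} A class in $H^4(Y,\IQ)$ which is fixed by all automorphisms acting trivially on $H^2(Y,\IZ)$ belongs to $\Sym^2H^2(Y,\IQ)$.
\end{enumerate}
\end{prop}

In type $K3^{[2]}$ the last statement holds because $H^4=\Sym^2H^2$. In type $\kum$ the automorphisms in question deform with $Y$ and include a group $(\IZ/3\IZ)^4$. This group acts on $H^4/\Sym^2H^2$ through the $80$-dimensional non-trivial part of its regular representation.

\subsection{The action on cohomology}
The kernel of $\bir(X)\to O(\ns(X))$ consists of automorphisms fixing a polarization, so it is finite. Hence $f^*$ is an isometry of infinite order of a lattice of signature $(1,1)$, and it preserves the positive cone. Its eigenvalues are irrational numbers $\lambda>1$ and $\lambda^{-1}$, and its eigenlines are the two isotropic lines. In particular $\ns(X)$ contains no non-zero isotropic vector. The movable cone is convex and $f^*$-invariant, so its interior is the whole positive cone (compare \cite{Oguiso14}). Since $(f^m)^*=(f^*)^m$ on $\ns(X)$,
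\begin{equation}\label{eq: lambda1}
\lambda_1(f)=\lambda,\qquad\lambda_3(f)=\lambda_1(f^{-1})=\lambda.
\end{equation}

Fix a very ample class $H$ on $X$, with $(H,H)=2d$. Write $H=D_++D_-$, where $f^*D_\pm=\lambda^{\pm1}D_\pm$, so that $(D_+,D_-)=d$. The rays of the positive cone are spanned by the classes
\[
H_t=e^tD_++e^{-t}D_-,\qquad t\in\IR,
\]
and $f^*H_t=H_{t+\log\lambda}$.

\subsection{Decomposition of the movable cone}
Assume that $k=k(f)>0$. Let $0<t_1<t_2<\cdots$ be the positive values of $t$ for which $H_t$ lies on a wall. We obtain a sequence of Mukai flops
\[
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
\]
such that $H_t$ is ample on $X_j$ for $t_j<t<t_{j+1}$. Put $x_j=e^{t_{j+1}-t_j}$ for $j\geq1$. Since $t_{j+k}=t_j+\log\lambda$,
\begin{equation}\label{eq: period}
x_{j+k}=x_j,\qquad x_1\cdots x_k=\lambda.
\end{equation}

Let $P_j\subset X_{j-1}$ be the union of the planes flopped at the $j$-th step. The lines in these planes span one extremal ray and have the same square, so they have the same class $\ell_j$. This class is orthogonal to $H_{t_j}$ and positive on $H_t$ for $t<t_j$. Therefore $\ell_j=\sqrt{\nu/(2d)}\,(e^{t_j}D_+-e^{-t_j}D_-)$, and
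\begin{equation}\label{eq: ell}
\begin{gathered}
(\ell_j,H_t)^2=2d\nu\sinh^2(t-t_j),\qquad (\ell_j,D_-)=\sqrt{d\nu/2}\;e^{t_j},\\
(\ell_i,\ell_j)=-\nu\cosh(t_i-t_j).
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma: spacing}
For all $j\geq 1$ we have $x_j\geq x_*$, where $x_*=\sqrt{39/7}$ in type $K3^{[2]}$ and $x_*=22/5$ in type $\kum$. Moreover $x_j^2\geq\Delta/25$.
\end{lemma}

\begin{proof}
Write $\ell_j=y+a\delta/|(\delta,\delta)|$ with $y\in\Lambda$ and $a\in\IZ$. As $(y,y)$ is even, the equality $(\ell_j,\ell_j)=-\nu$ forces $a$ to be odd in type $K3^{[2]}$, and $a\equiv3\pmod 6$ in type $\kum$. In both cases $\ell_j\equiv\delta/2$ modulo $H^2(X,\IZ)$. Thus $\ell_j-\ell_{j+1}\in\ns(X)$, and its square $\nu(x_j+x_j^{-1}-2)$ is a positive even integer.

In type $K3^{[2]}$ this gives $x_j+x_j^{-1}\geq14/5$. Hence $x_j\geq(7+2\sqrt6)/5>\sqrt{39/7}$. In type $\kum$ the square cannot be $2$: we would have $x_j=3$, and $\ell_j-3\ell_{j+1}$ would be a non-zero rational isotropic class. So $x_j+x_j^{-1}\geq14/3$, and $x_j\geq(7+2\sqrt{10})/3>22/5$.

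Lastly, $2\ell_j$ and $2\ell_{j+1}$ span a sublattice of finite index in $\ns(X)$. Comparing discriminants gives $\Delta\leq4\nu^2(x_j-x_j^{-1})^2\leq25x_j^2$.
\end{proof}

\section{Surfaces and Mukai flops}\label{sec: surfaces}

We keep the assumption $k>0$. Let $W\subset X$ be the intersection of two very general members of $|H|$, and let $W_j\subset X_j$ be its strict transform. By Bertini's theorem, the preimage of $W$ in a fixed resolution of $X\dashrightarrow X_j$ is smooth and irreducible, so it equals the strict transform. For $m\geq 1$ we have $t_{mk}<m\log\lambda<t_{mk+1}$, and $f^m$ is the composition of $X\dashrightarrow X_{mk}$ with an isomorphism $X_{mk}\to X$. It follows that
\begin{equation}\label{eq: deg}
\deg_2(f^m)=W_{mk}\cdot H_{m\log\lambda}^2,
\end{equation}
where the intersection number is computed on $X_{mk}$.

\subsection{Intersection numbers}
Let $\pi\colon\widehat X_j\to X_{j-1}$ be the blow-up of $P_j$, with exceptional divisor $E_j$, and let $\pi'\colon\widehat X_j\to X_j$ be the other contraction. Each component of $E_j$ is the incidence variety in $\IP^2\times\check\IP^2$. Denote by $h$ and $h'$ the hyperplane classes pulled back to $E_j$ from the planes in $X_{j-1}$ and in $X_j$ respectively. Then $E_j|_{E_j}=-h-h'$, and for $\xi\in H^2(X,\IR)$ we have
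\begin{equation}\label{eq: flop}
\pi^*\xi|_{E_j}=(\ell_j,\xi)h,\qquad\pi'^*\xi=\pi^*\xi+(\ell_j,\xi)E_j.
\end{equation}
Let $\widehat W_j\subset\widehat X_j$ be the strict transform of $W$, and set
\[
\alpha_j=\widehat W_j|_{E_j}\cdot h,\qquad\beta_j=\widehat W_j|_{E_j}\cdot h',\qquad\mu_j=\beta_j-\alpha_j.
\]
We have $\alpha_j,\beta_j\geq0$ because $\widehat W_j\not\subset E_j$. If $W_{j-1}\cap P_j$ is finite then $\alpha_j=0$. We cannot assume this, since curves created on the surface by earlier flops may lie in $P_j$. For the same reason we make no assumption on the sign of $\mu_j$.

Put $C=4cd/\nu$ and $g(\tau)=4\sinh^2\tau$. For $t\geq0$ define
\begin{equation}\label{eq: S}
S(t)=Cg(t)-\sum_{t_i\leq t}\mu_i\,g(t-t_i),\qquad S_j=S(t_j),\qquad p_j=\sum_{i\leq j}\mu_i,
\end{equation}
with $p_0=0$.

\begin{prop}\label{prop: cohom}
For all $j\geq1$:
\begin{enumerate}
\item[($i$)] $W_j\cdot H_t^2=12cd^2+\frac{d\nu}{2}S(t)$ for $t_j\leq t\leq t_{j+1}$;
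\item[($ii$)] $\beta_j-2\alpha_j=\kappa S_j-3p_{j-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the quadratic form $Q_j(\xi)=W_j\cdot\xi^2$ on $H^2(X,\IR)$. By \eqref{eq: flop},
\[
Q_j(\xi)-Q_{j-1}(\xi)=\big(2\alpha_j-(\alpha_j+\beta_j)\big)(\ell_j,\xi)^2=-\mu_j(\ell_j,\xi)^2.
\]
Hence
\begin{equation}\label{eq: Q}
Q_j(\xi)=H^2\xi^2-\sum_{i\leq j}\mu_i(\ell_i,\xi)^2.
\end{equation}
The number $H^2\xi^2$ is given by \eqref{eq: fujiki} and is the same on every model. In particular $H^2H_t^2=4cd^2(3+2\sinh^2t)$, and ($i$) follows from \eqref{eq: ell}.

For ($ii$) we compute $W_{j-1}\cdot P_j$ in two ways. The normal bundle of each plane is its cotangent bundle, so the excess bundle on $E_j$ has first Chern class $-3h+(h+h')$. The excess intersection formula \cite[Proposition 6.7]{Fulton} gives
\[
W_{j-1}\cdot P_j=\widehat W_j\cdot\pi^*[P_j]=\beta_j-2\alpha_j.
\]

Next we determine the class of $P_j$, as in \cite{HT09, HT13}. Let $N$ be the number of its components, so that $P_j\cdot\xi^2=N(\ell_j,\xi)^2$ and $P_j^2=3N$. An automorphism of $X_{j-1}$ acting trivially on $H^2$ preserves $P_j$. By Proposition \ref{prop: known}($iii$), therefore, $[P_j]\in\Sym^2H^2$. Let $q^\vee\in\Sym^2H^2$ be the dual of the form $(-,-)$. By \eqref{eq: fujiki} the intersection pairing on $\Sym^2H^2$ is non-degenerate, and
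\[
q^\vee\cdot\xi^2=c(b+2)(\xi,\xi),\qquad\ell_j^2\cdot\xi^2=c\big(2(\ell_j,\xi)^2-\nu(\xi,\xi)\big).
\]
Consequently
\[
[P_j]=\frac N{2c}\left(\ell_j^2+\frac\nu{b+2}\,q^\vee\right).
\]
Intersecting with $P_j$ gives $3N=\frac N{2c}\cdot N\nu^2\frac{b+1}{b+2}$, that is, $\frac N{2c}=\frac{4\kappa}{\nu^2}$. Thus
\[
W_{j-1}\cdot P_j=\frac{4\kappa}{\nu^2}\left(Q_{j-1}(\ell_j)+\frac\nu{b+2}\operatorname{tr}Q_{j-1}\right),
\]
where the trace is taken with respect to $(-,-)$. We substitute \eqref{eq: Q} in this formula. The form $H^2\xi^2$ contributes
\[
H^2\cdot P_j=N(\ell_j,H)^2=\frac{8c\kappa}{\nu^2}\cdot2d\nu\sinh^2t_j=\kappa Cg(t_j).
\]
The form $(\ell_i,\xi)^2$ contributes
\[
4\kappa\left(\cosh^2(t_j-t_i)-\frac1{b+2}\right)=\kappa g(t_j-t_i)+3.
\]
Since $g(0)=0$, the total is $\kappa S_j-3p_{j-1}$.
\end{proof}

\subsection{The lattice of exceptional curves}
If all the $\alpha_j$ were zero, Proposition \ref{prop: cohom} would be a linear recursion for the $\mu_j$. To control the general case we introduce
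\begin{equation}\label{eq: w}
w_j^-=\sum_{i<j}\mu_ie^{-2(t_j-t_i)},\qquad w_j^+=w_j^-+\mu_j,\qquad z_j=p_{j-1}-w_j^-=p_j-w_j^+.
\end{equation}

\begin{prop}\label{prop: triangle}
For all $j\geq1$ we have $w_j^\pm\geq0$ and
\[
\alpha_j+\beta_j\leq\Big(\sqrt{w_j^-}+\sqrt{w_j^+}\Big)^2.
\]
\end{prop}

\begin{proof}
Let $V$ be a smooth projective surface with compatible birational morphisms to $\widehat W_1,\dots,\widehat W_j$. For $i\leq j$ let $\Gamma_i$ be the pullback of the divisor $E_i$ to $V$. There is a closed subset of $X$ of dimension at most two outside of which each of the first $j$ flops is an isomorphism. The surface $W$ is very general, so it meets this subset in finitely many points. Hence all the $\Gamma_i$ are contracted by the birational morphism $V\to W$. They lie in a negative definite subspace of $\ns(V)_\IR$, on which we use the norm $\|\Gamma\|=\sqrt{-\Gamma^2}$.

Let $D^{(i)}$ be the pullback to $V$ of the class $D_-$ on $X_i$. By \eqref{eq: ell} and \eqref{eq: flop},
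\[
D^{(i)}=D^{(0)}+\sqrt{d\nu/2}\;G_i,\qquad\text{where}\quad G_i=\sum_{r\leq i}e^{t_r}\Gamma_r,\quad G_0=0.
\]
We have $D^{(0)}\cdot\Gamma_i=0$ because $\Gamma_i$ is contracted in $X$. On the other hand, \eqref{eq: flop} gives $D^{(i-1)}\cdot\Gamma_i=(\ell_i,D_-)\alpha_i$. Therefore $G_{i-1}\cdot\Gamma_i=e^{t_i}\alpha_i$. Since $\Gamma_i^2=-(\alpha_i+\beta_i)$, we obtain
\[
G_i^2=G_{i-1}^2-e^{2t_i}\mu_i.
\]
By induction, $w_j^-=\|e^{-t_j}G_{j-1}\|^2$ and $w_j^+=\|e^{-t_j}G_j\|^2$. The statement is now the triangle inequality for $\Gamma_j=e^{-t_j}G_j-e^{-t_j}G_{j-1}$.
\end{proof}

\begin{cor}\label{cor: wall}
For all $j\geq1$ we have $z_j\geq(x_*^2-1)w_j^-\geq0$ and
\begin{equation}\label{eq: wall}
3z_j+w_j^-+w_j^+-\sqrt{w_j^-w_j^+}\ \leq\ \kappa S_j\ \leq\ 3z_j+2w_j^-+w_j^+.
\end{equation}
\end{cor}

\begin{proof}
From \eqref{eq: w} we get $z_1=w_1^-=0$ and
\begin{equation}\label{eq: transport}
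w_{j+1}^-=x_j^{-2}w_j^+,\qquad z_{j+1}=z_j+(x_j^2-1)w_{j+1}^-.
\end{equation}
The first claim follows by induction from Proposition \ref{prop: triangle} and Lemma \ref{lemma: spacing}. Next, Proposition \ref{prop: cohom}($ii$) can be rewritten in either of the forms
\[
\kappa S_j=3z_j+\tfrac32(w_j^-+w_j^+)-\tfrac12(\alpha_j+\beta_j)=3z_j+2w_j^-+w_j^+-\alpha_j.
\]
We apply Proposition \ref{prop: triangle} to the first form and $\alpha_j\geq0$ to the second.
\end{proof}

\section{The second dynamical degree}\label{sec: degree}

Set $(A,B)=(3,\frac65)$ in type $K3^{[2]}$ and $(A,B)=(\frac52,\frac76)$ in type $\kum$. For $x\geq1$ define
\begin{equation}\label{eq: phi}
\varphi(x)=x^2-\max\left\{\frac{2(x^2-1)}A,\frac{(x-x^{-1})^2}B\right\},\qquad\psi(x)=x^2-\frac38(x-x^{-1})^2.
\end{equation}
By Lemma \ref{lemma: phi} we have $\varphi(x)\geq x^2/7$ for all $x\geq1$, and $\varphi(x)>x$ for $x\geq x_*$.

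\begin{prop}\label{prop: bounds}
If $k=k(f)>0$, then $S_j\to\infty$, $\lambda_2(f)=\lim_mS_{mk}^{1/m}$ and
\[
\prod_{j=1}^k\varphi(x_j)\ \leq\ \lambda_2(f)\ \leq\ \prod_{j=1}^k\psi(x_j).
\]
\end{prop}

\begin{proof}
For $x\geq1$ we have the identity
\[
g(\tau+\log x)=x^2g(\tau)+2(x^2-1)(1-e^{-2\tau})+(x-x^{-1})^2e^{-2\tau}.
\]
Apply it to each term of \eqref{eq: S}. For $1\leq x\leq x_j$ this gives
\begin{equation}\label{eq: step}
S(t_j+\log x)=x^2S_j-2(x^2-1)z_j-(x-x^{-1})^2w_j^++R,\qquad0\leq R\leq2Cx^2.
\end{equation}
Here $R=C\big(2(x^2-1)(1-e^{-2t_j})+(x-x^{-1})^2e^{-2t_j}\big)$ comes from the term $Cg(t)$.

By Corollary \ref{cor: wall} and Lemma \ref{lemma: linear},
\begin{equation}\label{eq: simplex}
z_j\geq0,\qquad w_j^+\geq0,\qquad Az_j+Bw_j^+\leq S_j.
\end{equation}
Together with \eqref{eq: step}, this yields
\begin{equation}\label{eq: sandwich}
\varphi(x)S_j\ \leq\ S(t_j+\log x)\ \leq\ x^2(S_j+2C)\qquad\text{for }1\leq x\leq x_j.
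\end{equation}
In particular
\begin{equation}\label{eq: growth}
S_{j+1}\geq\varphi(x_j)S_j.
\end{equation}
As $S_1=Cg(t_1)>0$ and $\varphi(x_j)>x_*>1$, the sequence $S_j$ tends to infinity. By \eqref{eq: deg}, Proposition \ref{prop: cohom}($i$) and \eqref{eq: sandwich}, the ratio $\deg_2(f^m)/S_{mk}$ stays between two positive constants. Hence $\lambda_2(f)=\lim_mS_{mk}^{1/m}$. The lower bound now follows from \eqref{eq: growth} and \eqref{eq: period}.

For the upper bound, Corollary \ref{cor: wall} gives $2w_j^-\leq z_j$, and therefore $\frac34S_j\leq\kappa S_j\leq4z_j+w_j^+$. Since $x^2-1\geq(x-x^{-1})^2$,
\[
2(x^2-1)z_j+(x-x^{-1})^2w_j^+\geq(x-x^{-1})^2(2z_j+w_j^+)\geq\tfrac38(x-x^{-1})^2S_j.
\]
By \eqref{eq: step} we conclude that $S_{j+1}/S_j\leq\psi(x_j)+o(1)$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The values of $\lambda_1(f)$ and $\lambda_3(f)$ are given by \eqref{eq: lambda1}. By Lemma \ref{lemma: phi} there is an absolute constant $\varepsilon\in(0,1)$ such that $\varphi(x)\geq x^{1+\varepsilon}$ for $x\geq x_*$. If $k=0$, then $f$ is biregular and $\deg_2(f^m)=H^2H_{m\log\lambda}^2$. So $\lambda_2(f)=\lambda^2$, as in \cite{Oguiso09}, and ($i$) holds.

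Assume that $k>0$. We have $\psi(x)<x^2$ for $x>1$. Proposition \ref{prop: bounds}, Lemma \ref{lemma: spacing} and \eqref{eq: period} then give
\[
\lambda^{1+\varepsilon}=\prod_{j=1}^kx_j^{1+\varepsilon}\leq\lambda_2(f)<\prod_{j=1}^kx_j^2=\lambda^2.
\]

It remains to prove the estimate in ($ii$). Let $j\geq2$. By \eqref{eq: growth} we have $S_{j-1}\leq7x_{j-1}^{-2}S_j$. From \eqref{eq: transport} and \eqref{eq: simplex} we deduce
\[
z_j\leq z_{j-1}+w_{j-1}^+\leq7x_{j-1}^{-2}S_j,\qquad w_j^-\leq7x_{j-1}^{-4}S_j,\qquad w_j^+\leq S_j.
\]
Since $x_{j-1}^{-2}\leq25/\Delta$, each of $z_j$, $w_j^-$ and $(w_j^-w_j^+)^{1/2}$ is $O(S_j/\Delta)$. Thus \eqref{eq: wall} gives $w_j^+/S_j=\kappa+O(1/\Delta)$. Substituting in \eqref{eq: step} with $x=x_j$, we find
\[
\frac{S_{j+1}}{x_j^2S_j}=1-\kappa+O(1/\Delta)+O(C/S_j),
\]
with absolute implied constants. The last term tends to zero. The geometric mean of the left-hand side over $2\leq j<mk$ tends to $(\lambda_2(f)/\lambda^2)^{1/k}$ as $m\to\infty$. As $1-\kappa$ equals $7/32$ in type $K3^{[2]}$ and $5/32$ in type $\kum$, the proof is complete.
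\end{proof}

\begin{rem}\label{rem: higher}
The assumption on the Picard rank ensures that all the classes $\ell_j$ lie in the plane spanned by $D_+$ and $D_-$. In higher rank the geodesic $H_t$ can cross walls obliquely. In that case \eqref{eq: ell} acquires further terms and Lemma \ref{lemma: spacing} no longer applies, so our argument does not cover this situation.
\end{rem}

\section{Applications and an example}\label{sec: appl}

Xie \cite{Xie} proved that the periodic points of a cohomologically hyperbolic dominant rational self-map are Zariski dense. Theorem \ref{thm: main} therefore gives the following.

\begin{cor}\label{cor: periodic}
Let $X$ be a projective ihs fourfold of type $K3^{[2]}$ or $\kum$ with Picard rank two. Every $f\in\bir(X)$ has a Zariski dense set of periodic points.
\end{cor}

The two strict inequalities $\lambda_1<\lambda_2<\lambda_1^2$ obstruct regularization on all projective models, including those whose canonical class is not trivial.

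\begin{cor}\label{cor: reg}
Let $X$ and $f$ be as in Theorem \ref{thm: main}. If $f$ is birationally conjugate to an automorphism of a projective variety, then $f\in\aut(X)$.
\end{cor}

\begin{proof}
Let $u\colon Z\dashrightarrow X$ be birational, with $Z$ projective and $\sigma=u^{-1}\circ f\circ u\in\aut(Z)$. By functorial resolution of singularities we may assume that $Z$ is smooth. Let $K$ be the zero divisor of the holomorphic $4$-form on $Z$, which is unique up to a scalar. Its components are permuted by $\sigma$.

The $4$-form vanishes along every divisor which is exceptional over $X$ or over $Z$, and it vanishes nowhere on $X$. Hence $u$ induces an isomorphism in codimension one between $Z\setminus K$ and $X$. It follows that $\pic(X)$ is the quotient of $\pic(Z)$ by the subgroup generated by the components of $K$, and that $\sigma^*$ induces $f^*$ on this quotient. So every eigenvalue of $\sigma^*$ on $\ns(Z)_\IR$ is $\lambda$, $\lambda^{-1}$ or a root of unity.

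For an ample class $L$ on $Z$, the sequence $\deg_2(\sigma^m)=L^2\cdot((\sigma^*)^mL)^2$ is therefore a finite sum $\sum_\zeta R_\zeta(m)\zeta^m$, where each $R_\zeta$ is a polynomial and $|\zeta|\in\lambda^\IZ$. Its exponential growth rate $\lambda_2(\sigma)=\lambda_2(f)$ is then an integral power of $\lambda$. By Theorem \ref{thm: main} this forces $k(f)=0$.
\end{proof}

\begin{example}
Let $X$ be the variety of lines on a very general cubic fourfold containing a cubic scroll. By \cite{HT10}, the group $\bir(X)$ has elements of infinite order and $\ns(X)\cong\langle6\rangle\oplus\langle-4\rangle$. The walls are orthogonal to the classes of square $-10$, that is, to the solutions of the Pell-type equation $3u^2-2v^2=-5$. Up to sign these are, in order,
\[
\dots,\ (-3,4),\ (-1,2),\ (1,2),\ (3,4),\ (13,16),\ (31,38),\ \dots
\]
The pairings of consecutive classes are alternately $-14$ and $-22$. Hence the $x_j$ are alternately $(7+2\sqrt6)/5$ and $(11+4\sqrt6)/5$, with product $5+2\sqrt6<9.9$. The first value is the minimum found in the proof of Lemma \ref{lemma: spacing}. By \eqref{eq: period}, any $f$ of infinite order has $k(f)=2m$ for some $m\geq1$. Proposition \ref{prop: bounds} gives
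\[
\lambda_1(f)=(5+2\sqrt6)^m,\qquad11^m<\lambda_2(f)<49^m.
\]
In particular none of these maps becomes an automorphism on any projective birational model of $X$.
\end{example}

\appendix
\section{Elementary inequalities}\label{sec: app}

Recall that $(\kappa,x_*,A,B)$ equals $(\frac{25}{32},\sqrt{39/7},3,\frac65)$ in type $K3^{[2]}$ and $(\frac{27}{32},\frac{22}5,\frac52,\frac76)$ in type $\kum$.

\begin{lemma}\label{lemma: linear}
Let $z,w^-,w^+$ be non-negative real numbers with $z\geq(x_*^2-1)w^-$. Then
\[
3z+w^-+w^+-\sqrt{w^-w^+}\geq\kappa(Az+Bw^+).
\]
\end{lemma}

\begin{proof}
In type $K3^{[2]}$ we use $w^-\leq\frac7{32}z$ and $\sqrt{w^-w^+}\leq4w^-+\frac1{16}w^+$. The left-hand side is at least
\[
3z-3w^-+\tfrac{15}{16}w^+\geq\tfrac{75}{32}z+\tfrac{15}{16}w^+=\tfrac{25}{32}\left(3z+\tfrac65w^+\right).
\]
In type $\kum$ we use $w^-\leq\frac1{18}z$ and $\sqrt{w^-w^+}\leq16w^-+\frac1{64}w^+$. The left-hand side is at least
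\[
3z-15w^-+\tfrac{63}{64}w^+\geq\tfrac{13}6z+\tfrac{63}{64}w^+\geq\tfrac{27}{32}\left(\tfrac52z+\tfrac76w^+\right).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma: phi}
The function $\varphi$ defined in \eqref{eq: phi} satisfies $\varphi(x)\geq x^2/7$ for $x\geq1$. There exists $\varepsilon\in(0,1)$ such that, in both types, $\varphi(x)\geq x^{1+\varepsilon}$ for all $x\geq x_*$.
\end{lemma}

\begin{proof}
The first claim holds because $2/A\leq6/7$ and $1/B\leq6/7$. Since also $\varphi(x)\leq x^2$, the continuous function $\log\varphi(x)/\log x$ tends to $2$ at infinity. It therefore suffices to check that $\varphi(x)>x$ for $x\geq x_*$. Put $r=1/x$. After dividing by $x^2-x$, this amounts to the two inequalities
\[
2(1+r)<A,\qquad(1-r)(1+r)^2<B.
\]
The first is equivalent to $x>2$ in type $K3^{[2]}$ and to $x>4$ in type $\kum$, so it holds. For the second, the function $(1-r)(1+r)^2$ increases on $[0,\frac13]$, and its maximum on $[0,1]$ is $\frac{32}{27}<\frac65$. This settles type $K3^{[2]}$. In type $\kum$ we have $r\leq\frac5{22}$, so the function is at most $\frac{12393}{10648}<\frac76$.
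\end{proof}

\end{document}
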